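\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
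\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On the denominator of the reduced norm in higher $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $A$ be a central simple algebra of degree $d$ over a field $F$, and let
$$N_{A/F}\colon K_j(A)\longrightarrow K_j(F)$$
be the norm, that is, the map induced by restriction of scalars. When $A$ is split, the norm is $d$ times the Morita isomorphism. For $j\leqslant 2$, it can be divided by $d$ in a natural way for every $A$. The quotient is the reduced norm, which for $j=2$ is due to Suslin~\cite{suslintorsion}. Merkurjev~\cite[Proposition~4]{merkurjev} showed that there is no such map for $j=3$ in general. Over local fields, however, reduced norms exist in all degrees. They were constructed on completed $K$-groups by Suslin and Yufryakov~\cite{sy} away from the residue characteristic, and by Hesselholt, Larsen, and Lindenstrauss~\cite{hll} at an odd residue characteristic. Matsukawa~\cite{matsukawa} recently constructed them integrally and also obtained comparison maps over global fields.

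These results raise two questions. Which algebras have higher reduced norms, and what is the obstruction for the others? We answer both for all fields of positive characteristic and all fields that contain $\overline{\Q}$. With $\QZ$-coefficients and $p$ odd, we answer them for every field in which $p$ is invertible.

By a \emph{reduced norm of multiplier $m$} in degree $j$, we mean a family of homomorphisms $\nu_E\colon K_j(A_E)\to K_j(E)$, natural in the field extension $E/F$, such that $\nu_E$ is $m$ times the Morita isomorphism whenever $A_E$ is split. The multipliers form an ideal of $\Z$ that contains $d$. We call its positive generator $\delta_j(A)$ the \emph{denominator} of the reduced norm. A reduced norm in the usual sense exists if and only if $\delta_j(A)=1$.

The denominator will be expressed in terms of Milnor $K$-theory. Suppose that $F$ contains all roots of unity, and let $n$ be the largest divisor of the period of $A$ that is invertible in $F$. By Merkurjev and Suslin~\cite{ms}, the $n$-primary part of the Brauer class of $A$ is the class of a product of symbol algebras $(a_1,b_1)_n\otimes\dots\otimes(a_s,b_s)_n$. We consider the divided powers~\cite{kahndivided}
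$$\gamma_i=\sum_{r_1<\dots<r_i}\{a_{r_1},b_{r_1},\dots,a_{r_i},b_{r_i}\}\in K_{2i}^M(F),$$
and define $e_k(A)$ to be the least integer $m\geqslant1$ such that
$$m\cdot\gamma_i\in n^i\cdot K^M_{2i}(F)\qquad\text{for all } 1\leqslant i\leqslant k.$$
We will see that it does not depend on the choice of symbols. The integer $e_k(A)$ divides $n^k$, equals $n$ for $k=1$, and takes a constant value $e(A)$ for $k\geqslant s$.

\begin{bigtheorem}\label{thm:A}
Let $F$ be a field that has positive characteristic or contains $\overline{\Q}$, and let $F'$ be its compositum with the algebraic closure of the prime field. Let $A$ be a central simple $F$-algebra, and let $n$ and $s$ be attached to $A_{F'}$ as above. For every $j\geqslant3$,
$$n\ \big|\ \delta_j(A)\ \big|\ e_{\lfloor (j-1)/2\rfloor}(A_{F'}),$$
and for every $j\geqslant 2s+1$, we have $\delta_j(A)=e(A_{F'})$.
\end{bigtheorem}

For such fields, a reduced norm therefore exists in one degree $j\geqslant3$ if and only if it exists in all degrees. This happens precisely when a constant field extension splits the part of $A$ that is prime to the characteristic. The denominator is exactly $n$ in degrees $3$ and $4$, and it is $n$ in all degrees $j\geqslant3$ if $F'$ has cohomological dimension at most $3$. For generic products of symbols, the upper bound is attained in every degree; see Example~\ref{ex:generic}. If $F'$ has finite cohomological dimension, then $e(A_{F'})$ is the prime-to-characteristic part of the \'etale index of Antieau~\cite{antieau}; see Proposition~\ref{prop:rank}. So this invariant, which was introduced as a lower bound for the index, is the exact denominator of the reduced norm in all large degrees.

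The obstruction is not caused by the requirement of naturality. It is already present over a single field.

\begin{bigtheorem}\label{thm:B}
Suppose that $F$ contains the algebraic closure of its prime field. Let $j\geqslant2s+1$ be odd, and let $r\geqslant1$ be invertible in $F$. Then $N_{A/F}$ is divisible by $r$ in $\Hom(K_j(A),K_j(F))$ if and only if $r$ divides $d/e(A)$.
\end{bigtheorem}

For example, let $D=(x,y)_d$ over $K=\mathbb{C}(\!(x)\!)(\!(y)\!)$, with $d>1$. This is a complete discrete valuation field whose residue field has the same absolute Galois group as a finite field. Nevertheless, no homomorphism $\Nrd\colon K_3(D)\to K_3(K)$ satisfies the identity $d\cdot\Nrd=N_{D/K}$ of~\cite{sy,hll,matsukawa}.

With torsion coefficients, the hypothesis on the constants can be dropped. We define $\delta_j(A,\QZ)$ as above, using the groups $K_j(-,\QZ)$. If $F$ contains $\mu_{p^\infty}$, then we write $e_k(A,p)$ for the invariant $e_k$ of the $p$-primary part of $A$.

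\begin{bigtheorem}\label{thm:C}
Let $F$ be any field, let $p$ be a prime invertible in $F$, and put $F_\infty=F(\mu_{p^\infty})$. If $p=2$, assume that $\Gal(F_\infty/F)$ is torsion-free. Let the $p$-primary part of $A_{F_\infty}$ have period $n$ and be the class of a product of $s$ symbols of degree $n$. For every $j\geqslant2$,
$$n\ \big|\ \delta_j(A,\QZ)\ \big|\ e_{\lfloor j/2\rfloor}(A_{F_\infty},p),$$
and the upper bound is an equality for $j\geqslant2s$. In particular, $\delta_j(A,\QZ)=1$ if and only if $F_\infty$ splits the $p$-primary part of $A$.
\end{bigtheorem}

This identifies the relevant property of local fields: their $p$-primary Brauer classes die in the $p$-cyclotomic tower. For the integral groups of an arbitrary field, we obtain a bound that does not involve the index.

\begin{bigtheorem}\label{thm:D}
Let $A$ be a central simple algebra over any field. Then $\delta_j(A)$ divides an integer that depends only on $j$ and the period of $A$. For $j=3,4$, it divides the period.
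\end{bigtheorem}

We outline the proofs. The lower bounds come from a class $u\in K_2((a,b)_n,\Zp)$, produced by the Heisenberg group, for which $N(u)/n=\beta+c\{a,b\}/n$. Here $\beta$ is the Bott element and $c$ is a $p$-adic unit. Products of such classes realize the exponential of the Brauer class in higher $K$-theory, and a reduced norm must clear its denominators. The same exponential occurs in Elliott's work on noncommutative tori~\cite{elliott} and in the Hodge-theoretic index bounds of de Jong and Perry~\cite{djp} and of Hotchkiss~\cite{hotchkiss}.

For the upper bounds, we multiply by a class in the twisted \'etale $K$-theory of $A^\op$. Matsukawa~\cite{matsukawa} uses classes of rank one for his comparison maps over local and global fields, where the $K$-theory of the center essentially satisfies \'etale descent. For a general field it does not, and we use instead that $K_j(E)$ is computed by the $2j$th Postnikov section of \'etale $K$-theory. A weight argument, modelled on~\cite{suslintorsion}, shows that the product depends only on the rank of the class. The construction is then canonical, and it descends along constant field extensions.

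Our results fall short of a complete solution in two respects. For $5\leqslant j\leqslant2s$, we do not know whether the upper bound in Theorem~\ref{thm:A} is always attained. In characteristic zero, we do not determine the integral denominator unless $\overline{\Q}\subset F$. We also prove nothing about the kernel of the reduced norm. In particular, Suslin's conjecture that $SK_1$ vanishes in cohomological dimension three is not settled here.

\section{The Chern character and Bott pairs}\label{sec:bott}

In this section, we construct the classes responsible for the denominators. We fix a prime $p$ that is invertible in $F$, and we use right modules. We write $K_*(A,\Zp)$ for the homotopy groups of the $p$-completion of $K(A)$, and we put $T_p=\Hom(\QZ,-)$. For every spectrum $X$, there is an exact sequence~\cite[Proposition~2.5]{bousfield}
\begin{equation}\label{eq:bousfield}
0\to\Ext(\QZ,\pi_jX)\to\pi_j(X^\wedge_p)\to T_p\pi_{j-1}X\to0.
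\end{equation}

An $F$-linear Morita equivalence between two central simple $F$-algebras is unique up to isomorphism, since it is given by a simple bimodule. Hence $K_*(A)$ depends only on the Brauer class of $A$. For the same reason, the products $K_*(A)\otimes K_*(A')\to K_*(A\otimes A')$ remain associative and graded commutative after these identifications. The same holds with coefficients. We define the \emph{Chern character}
$$\ch=\tfrac1d\,N_{A/F}\colon K_*(A,\Zp)\longrightarrow K_*(F,\Zp)\otimes\Q.$$
It is invariant under Morita equivalence and compatible with field extensions. It is multiplicative, because restriction of scalars to $F$ commutes with tensor products over $F$.

For a field $E$ containing $\mu_{p^\infty}$, we put $H^a(E)=\lim_rK^M_a(E)/p^r$. A generator of $T_p\mu_{p^\infty}=\pi_2((\Sigma^\infty B\mu_{p^\infty})^\wedge_p)$ defines a Bott element $\beta\in K_2(E,\Zp)$. We recall a standard consequence of the norm residue theorem~\cite{voevodsky}.

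\begin{proposition}\label{prop:fields}
If $\mu_{p^\infty}\subset E$, then $H^*(E)$ is torsion-free, and
$$K_*(E,\Zp)=H^*(E)[\beta],\qquad K_*(E,\QZ)=H^*(E)[\beta]\otimes\QZ.$$
\end{proposition}

\begin{proof}
The Tate twists are trivial, so the norm residue theorem shows that the Bockstein maps on $H^*(E,\Z/p^r)$ vanish. Thus $p^r\colon K_a^M(E)/p\to K_a^M(E)/p^{r+1}$ is injective, and the $p$-primary torsion of $K^M_a(E)$ is divisible; compare~\cite[Theorem~B.1]{cts}. It follows that $H^a(E)$ is torsion-free and equal to $\Ext(\QZ,K^M_a(E))$. We obtain a map $H^*(E)[\beta]\to K_*(E,\Zp)$.

By~\cite[Chapter~VI, \S4]{weibel}, the motivic spectral sequence with $\Z/p^r$-coefficients degenerates for $p^r>2$, and the composite
$$H^*(E)[\beta]/p^r\to K_*(E,\Zp)/p^r\hookrightarrow K_*(E,\Z/p^r)$$
is bijective. Hence $K_*(E,\Zp)$ is torsion-free. A map of torsion-free $p$-complete groups that is bijective modulo $p^r$ is bijective. This proves the first formula, and the second follows from it.
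\end{proof}

We say that the summand $H^a(E)\beta^b$ has \emph{weight} $a+b$. The decomposition into these summands is natural in $E$ and independent of the choice of $\beta$.

For the rest of the section, we assume that $\mu_{p^\infty}\subset F$. Let $n>1$ be a power of $p$, and let $\zeta$ be a primitive $n$th root of unity. The algebra $(a,b)_n$ has generators $x,y$ and relations $x^n=a$, $y^n=b$, and $yx=\zeta xy$.

\begin{proposition}\label{prop:symbol}
There is a unit $c\in\Zp^\times$ such that for all $a,b\in F^\times$, some $u\in K_2((a,b)_n,\Zp)$ satisfies
$$\ch(u)=\beta+c\,\{a,b\}/n.$$
\end{proposition}

\begin{proof}
Let $\Pi$ be the central extension of $\Z^2$ by $\mu=\mu_{p^\infty}$ in which lifts $x,y$ of the standard basis satisfy $yx=\zeta xy$. Let $M$ be $\pi_2$ of the $p$-completion of $H\Z\otimes\Sigma^\infty B\Pi$. The space $B\Pi$ is a $B\mu$-bundle over the torus, and the $p$-completed homology of $B\mu$ is $\Zp$ in even degrees and zero in odd degrees. The filtration by the skeleta of the torus therefore gives an exact sequence
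$$\Zp\cdot\beta\to M\to H_2(\Z^2,\Zp)=\Zp\to0.$$
Choose $w\in M$ with image $1$. The commuting pair $(x^n,y)$ defines a class $z\in H_2(\Pi,\Z)$ with image $n$. Hence
$$nw=z+\lambda\beta$$
for some $\lambda\in\Zp$.

We claim that $\lambda$ is a unit. We have $H_1(\Pi,\Z)=\Z^2\oplus\mu/\mu_n$, so~\eqref{eq:bousfield} gives a surjection $M\to T_p(\mu/\mu_n)$. It sends $z$ to $0$ and $\beta$ to $n\theta$, where $\theta$ is a generator of this free $\Zp$-module. Therefore it sends $w$ to $\lambda\theta$. Since $w$ and $\beta$ generate $M$ and $p$ divides $n$, the claim follows.

The Hurewicz map $\pi_2((\Sigma^\infty B\Pi)^\wedge_p)\to M$ is surjective, and its kernel is killed by $2$. So the relation lifts to stable homotopy, modulo torsion. We map it to $K_2(A,\Zp)$, where $A=(a,b)_n$, by the homomorphism $\Pi\to A^\times$, and then apply $\ch$. The class $\beta$ maps to $\beta\cdot[A]$, whose Chern character is $n\beta$. Since $x^n$ maps to the scalar $a$, the class $z$ maps to the product of $\{a\}\in K_1(F)$ and $[y]\in K_1(A)$, up to a universal sign and torsion. Moreover, $N_{A/F}(y)=(\pm b)^n$ and $\{-1\}=0$ in $H^1(F)$, so $\ch[y]=\{b\}$. We conclude that $n\ch(w)=\pm\{a,b\}+\lambda n\beta$, and we take $u=w/\lambda$.
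\end{proof}

\begin{definition}
A \emph{Bott pair} of length $s$ for $A$ consists of $u\in K_{2s}(A,\Zp)$ and $u'\in K_{2s}(A^\op,\Zp)$ with $uu'=\beta^{2s}$. We write
$$\ch(u)=\sum_{i=0}^s\varphi_i\,\beta^{s-i},\qquad\varphi_i\in H^{2i}(F)\otimes\Q,$$
and we call $\varphi=\sum_i\varphi_i$ the \emph{series} of $u$. An element of $H^*(F)\otimes\Q$ is \emph{integral} if it lies in $H^*(F)$.
\end{definition}

\begin{proposition}\label{prop:pairs}
If the $p$-primary part of $A$ is the class of $\bigotimes_{r=1}^s(a_r,b_r)_n$, then $A$ has a Bott pair of length $s$. For every Bott pair, $\varphi_0$ is a unit, and for every $k\geqslant0$,
$$\{m\in\Q_p\mid m\varphi_0,\dots,m\varphi_k\text{ are integral}\}=e_k(A,p)\,\Zp.$$
In particular, $e_k(A,p)$ is independent of the symbols, divides $d$, and is divisible by $e_k(A_E,p)$ for every extension $E/F$.
\end{proposition}

\begin{proof}
The algebra $A$ is equivalent to the product of the symbols and an algebra $A'$ of degree $d'$ prime to $p$. Let $u$ be the product of the classes from Proposition~\ref{prop:symbol} and of $[A']/d'\in K_0(A',\Zp)$. Define $u'$ in the same way, using $(a,b)_n^\op\cong(b,a)_n$. Then
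$$\ch(u)=\prod_r\bigl(\beta+c\{a_r,b_r\}/n\bigr),\qquad\ch(u')=\prod_r\bigl(\beta-c\{a_r,b_r\}/n\bigr).$$
Symbols have square zero in $H^*(F)$, and $K_*(F,\Zp)$ is torsion-free. Hence $uu'=\beta^{2s}$. For this pair, $\varphi_i=(c/n)^i\gamma_i$, so the formula holds by the definition of $e_k(A,p)$.

Let $(v,v')$ be a second pair, and let $\psi,\psi'$ be the series of $v,v'$. Then $\psi\psi'=1$. The product $\varphi\psi'$ is integral, because it is the series of $uv'\in K_*(F,\Zp)$. By symmetry, its inverse is integral too. So $\varphi$ and $\psi$ differ by a unit of $H^{2*}(F)$, and the assertions hold for $\psi$ as well. Finally, $d\ch(u)=N_{A/F}(u)$ is integral, and Bott pairs are preserved by field extensions.
\end{proof}

If $F$ contains all roots of unity, then $e_k(A)=\prod_pe_k(A,p)$, the product being over the primes invertible in $F$. Indeed, let $n$ be arbitrary and let $q$ be its $p$-part. The $p$-primary part of $\bigotimes(a_r,b_r)_n$ is $\bigotimes(a_r^t,b_r)_q$ for some $t$ prime to $p$, and this substitution multiplies $\gamma_i$ by $t^i$.

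All of our lower bounds are deduced from the following two lemmas. The second one does not need roots of unity.

\begin{lemma}\label{lem:lower}
Let the $p$-primary part of $A$ have period $n$ and be the class of a product of $s$ symbols of degree $n$. Let $m\in\Z$ and $h\in\{0,1\}$. Suppose that for all $E/F$ and all $y\in K_j(A_E,\Zp)$, the coefficient of $\beta^b$ in $m\ch(y)$ is integral for every $b\geqslant h$.
\begin{enumerate}
\item[{\rm(i)}] If $j\geqslant2s+2h$, then $e_s(A,p)$ divides $m$.
\item[{\rm(ii)}] If $j\geqslant2+2h$, then $n$ divides $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(u,u')$ be a Bott pair of length $s$. If $j$ is even, then the class $y=u\beta^{j/2-s}$ shows that every $m\varphi_i$ is integral. If $j$ is odd, then we use $y=u\beta^{(j-1)/2-s}\{t\}$ over $E=F(t)$ and take the residue at $t=0$. Now apply Proposition~\ref{prop:pairs}.

(ii) Let $\alpha$ be the $p$-primary part of the class of $A$. Let $E$ be the function field of a Severi--Brauer variety of the class $\alpha-(x,y)_n$ over $F(x,y)$. By Amitsur's theorem~\cite[Theorem~5.4.1]{gs}, this class generates the kernel of $\Br(F(x,y))\to\Br(E)$. Its residue at $x=0$ has order $n$, so none of its non-zero multiples comes from $\Br(F)$. Therefore $\alpha_E=(x,y)_n$ still has period $n$. We apply (i) to $A_E$, with $s=1$.
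\end{proof}

\begin{lemma}\label{lem:bounded}
If $\nu$ is a reduced norm of multiplier $m$, with or without coefficients, then for each $E$, the homomorphism $d\,\nu_E-m\,N_{A_E/E}$ is killed by a positive integer.
\end{lemma}

\begin{proof}
Its image dies in any finite splitting field $L$ of $A_E$. By transfer, the image is killed by $[L:E]$.
\end{proof}

\section{Cyclotomic descent}\label{sec:descent}

In this section, we prove Theorem~\ref{thm:C}. The cohomological part of the following lemma is an argument of Tate, in the form given by Kahn~\cite{kahndeux}.

\begin{lemma}\label{lem:descent}
Let $E'/E$ be an abelian extension with group $G$ such that $\mu_{p^\infty}\subset E'$. Suppose that the pro-$p$ Sylow subgroup of $G$ is torsion-free and acts faithfully on $\mu_{p^\infty}$. Then restriction induces isomorphisms
$$H^a(E,\QZ(w))\cong H^a(E',\QZ(w))^G\qquad(a\leqslant w),$$
$$K_j(E,\QZ)\cong K_j(E',\QZ)^G.$$
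\end{lemma}

\begin{proof}
The Sylow subgroup is trivial or isomorphic to $\Zp$, so $G$ has $p$-cohomological dimension at most $1$. For the first assertion, it thus suffices to show that $H^1(G,-)$ vanishes on
$$H^{a-1}(E',\QZ(w))=K^M_{a-1}(E')\otimes\QZ(r),\qquad r=w-a+1\neq0.$$
This module is a quotient of a sum of modules induced from $\QZ(r)$ on open subgroups $G'$. The functor $H^1(G,-)$ is right exact on $p$-primary modules, so we need only show that $H^1(G',\QZ(r))=0$. This can be checked on the Sylow subgroup of $G'$. If that subgroup is not trivial, then a generator acts on $\QZ(r)$ by a $p$-adic unit different from $1$, and the coinvariants vanish.

The motivic spectral sequence converging to $K_*(E,\QZ)$ has as its $E_2$-term the groups $H^a(E,\QZ(w))$ with $0\leqslant a\leqslant w$. It embeds in the spectral sequence for $E'$, which degenerates, so it degenerates too. Hence $K_j(E,\QZ)$ has a finite filtration whose quotients are the $G$-invariants of the corresponding quotients of $K_j(E',\QZ)$. This implies the second assertion.
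\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\nu$ be a reduced norm of multiplier $m$ on $K_j(-,\QZ)$, and let $E\supset F_\infty$. There is a natural map $K_j(A_E,\Zp)\to T_pK_j(A_E,\QZ)$, and the corresponding map for $E$ is bijective by Proposition~\ref{prop:fields}. Tate modules are torsion-free, so Lemma~\ref{lem:bounded} gives $d\cdot T_p(\nu_E)=m\cdot T_p(N_{A_E/E})$. Hence $m\ch(y)$ is integral for every $y\in K_j(A_E,\Zp)$. The lower bounds now follow from Lemma~\ref{lem:lower} with $h=0$.

For the upper bound, put $k=\lfloor j/2\rfloor$ and $m=e_k(A_{F_\infty},p)$. We first let $E/F$ be an extension containing $\mu_{p^\infty}$, and we choose a Bott pair $(u,u')$ for $A_E$, with series $\varphi$. For a homogeneous $z\in K_*(E,\QZ)$, let $|z|\in H^*(E)\otimes\QZ$ be obtained by setting $\beta=1$. The classes $m\varphi_0,\dots,m\varphi_k$ are integral. So we may define $\nu_E(x)$, for $x\in K_j(A_E,\QZ)$, by
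$$|\nu_E(x)|=\text{the part of degree at most $j$ of }\ (m\varphi_0+\dots+m\varphi_k)\cdot|u'x|.$$

Let $(v,v')$ be another Bott pair, with series $\psi,\psi'$. The identity $(uu')(v'x)=(uv')(u'x)$ gives $|v'x|=\varphi\psi'\cdot|u'x|$. The integral classes $(m\psi_0+\dots+m\psi_k)\varphi\psi'$ and $m\varphi_0+\dots+m\varphi_k$ agree in degrees less than $2k+2$, and $2k+2>j$. Hence $\nu_E$ is independent of the pair. It is also unchanged if we replace $\beta,u,u'$ by $\lambda\beta,\lambda^su,\lambda^su'$ with $\lambda\in\Zp^\times$, where $s$ is the length of the pair. So $\nu_E$ is natural for all $F$-embeddings of fields containing $\mu_{p^\infty}$. If $A_E$ is split, then we may take $u=u'=1$, which shows that $\nu_E$ is $m$ times the Morita isomorphism.

For an arbitrary extension $E/F$, we put $E'=E(\mu_{p^\infty})$. The map $\nu_{E'}$ is Galois equivariant, and $E'/E$ satisfies the hypotheses of Lemma~\ref{lem:descent}. Therefore $\nu_{E'}$ induces the required map $\nu_E$.
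\end{proof}

\section{Postnikov sections of \'etale $K$-theory}\label{sec:postnikov}

In this section, we construct maps of integral $K$-groups and prove Theorem~\ref{thm:D}. No roots of unity are assumed. We first reduce to a single prime.

\begin{lemma}\label{lem:glue}
Let $m$ be an integer. Suppose that for each prime $p\mid d$ that is invertible in $F$, we are given natural maps $\nu^p_E\colon K_j(A_E)\to K_j(E)_{(p)}$, equal to $m$ times the Morita map when $A_E$ is split. Then $A$ has a reduced norm $\nu$ of multiplier $m$. If $m$ divides $d$ and $(d/m)\nu^p=N$ for all these $p$, then $(d/m)\nu=N$.
\end{lemma}

\begin{proof}
We first construct $\nu^\ell$ when $F$ has characteristic $\ell>0$. The group $K_j(E)$ has no $\ell$-torsion, and $K_j(E)/\ell=K_j^M(E)/\ell$ embeds in $\Omega_E^j$; see~\cite{gl,izhboldin,bk}. Let $L$ be the function field of the Severi--Brauer variety of $A_E$. It is separable over $E$, so $\Omega^j_E\to\Omega^j_L$ is injective. By induction, $K_j(E)/\ell^r\to K_j(L)/\ell^r$ is injective for all $r$. For $x\in K_j(A_E)$, the class $N(x)$ is divisible by $d$ in $K_j(L)$. Hence it is uniquely divisible by $d$ in $K_j(E)_{(\ell)}$, and we put $\nu^\ell=m\cdot N/d$.

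By the argument of Lemma~\ref{lem:bounded}, every $\nu^p$ agrees rationally with $(m/d)N$. The exact sequence of flat $\Z$-modules
$$0\to\Z\to\Z[1/d]\oplus\bigoplus_{p\mid d}\Z_{(p)}\to\bigoplus_{p\mid d}\Q\to0$$
remains exact after tensoring with $K_j(E)$. So the maps $\nu^p$ and the map $(m/d)N$ to $K_j(E)[1/d]$ glue uniquely. The stated properties of $\nu$ can be checked on the pieces.
\end{proof}

Let $E$ be a field in which $p$ is invertible, and let $A$ be a central simple $E$-algebra. We write $\cK_A$ for the sheafification of $L\mapsto K(A\otimes_EL)_{(p)}$ on the small \'etale site of $E$, and $\cT_A$ for the cofiber of $\cK_A\to\cK_A\otimes\Q$. We omit the subscript when $A=E$. We only take sections of truncated sheaves, so no convergence problems arise.

Morita equivalence identifies $\pi_i\cK_A$ with the Galois module $K_i(E^s)_{(p)}$. By Suslin~\cite{suslinlocal}, it is uniquely divisible for even $i>0$, and it is divisible with torsion subgroup $\QZ(w)$ for $i=2w-1$. Thus $\pi_{2w}\cT_A=\QZ(w)$ for $w\geqslant0$, the odd homotopy sheaves of $\cT_A$ vanish, and there are cofiber sequences
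\begin{equation}\label{eq:cofiber}
\tau_{\leqslant2k}\cK_A\to\tau_{\leqslant2k}\cK_A\otimes\Q\to\tau_{\leqslant2k}\cT_A.
\end{equation}
The sections of the middle term have homotopy groups $K_i(A)\otimes\Q$ for $0\leqslant i\leqslant2k$.

\begin{proposition}\label{prop:postnikov}
For $j\geqslant1$, the maps
$$K_j(E)_{(p)}\to\pi_j\Gamma(E,\tau_{\leqslant2j}\cK)\to\pi_j\Gamma(E,\tau_{\leqslant2j-1}\cK)$$
are isomorphisms.
\end{proposition}

\begin{proof}
The second map is bijective, because $\pi_{2j}\cK$ has no higher cohomology. For the first map, we use the motivic filtration $\Fil^wK$ of~\cite{levine}, whose layers are $\Sigma^{2w}\Z(w)$. For a field, $\Fil^wK$ is $w$-connective and its $w$th homotopy group is $K_w^M$. Over $E^s$, the $w$th layer with $\QZ$-coefficients is concentrated in degree $2w$. Hence $(K/\Fil^{j+1}K)/p^\infty$ sheafifies to $\tau_{\leqslant2j}\cT$.

By the norm residue theorem, the motivic complex $\QZ(w)$ of $E$ is the truncation of Galois cohomology in degrees at most $w$. So the fiber of
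$$(K/\Fil^{j+1}K)(E)/p^\infty\to\Gamma(E,\tau_{\leqslant2j}\cT)$$
has homotopy only in degrees at most $j-2$. It follows that the map
$$K_i(E,\QZ)\to\pi_i\Gamma(E,\tau_{\leqslant2j}\cT)$$
is bijective for $i=j$. For $i=j+1$, it is surjective, and its kernel is the image of $K^M_{j+1}(E)\otimes\QZ$. This kernel lies in the image of $K_{j+1}(E)\otimes\Q$. The proposition follows on comparing the long exact sequence of~\eqref{eq:cofiber} with that of $K(E)_{(p)}\to K(E)\otimes\Q\to K(E)/p^\infty$.
\end{proof}

We now put
$$P_k(A)=\pi_0\Gamma(E,\tau_{\leqslant2k}\cK_{A^\op}).$$
The \emph{rank} of an element of $P_k(A)$ is its image in $\pi_0\cK_{A^\op}=\Z_{(p)}$.

\begin{lemma}\label{lem:product}
For $j\geqslant1$ and $k=\lfloor(j-1)/2\rfloor$, the product $K_0(A^\op)\times K_j(A)\to K_j(E)$ extends to a bilinear map
$$P_k(A)\times K_j(A)\to K_j(E)_{(p)},$$
which is compatible with extensions of $E$.
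\end{lemma}

\begin{proof}
Multiplication by $x\in K_j(A)$ is a map $\Sigma^j\cK_{A^\op}\to\cK$. It induces
$$\Sigma^j\tau_{\leqslant j-1}\cK_{A^\op}\to\tau_{\leqslant2j-1}\cK.$$
If $j$ is odd, then $j-1=2k$. We take sections and apply Proposition~\ref{prop:postnikov}.

Let $j$ be even, and let $S$ be the torsion subsheaf of $\pi_{j-1}\cK_{A^\op}$. The image of $x$ in $K_j(E^s)_{(p)}$ is divisible, so multiplication by $x$ kills $S$. The space of maps from $\Sigma^{2j-1}S$ to $\tau_{\leqslant2j-1}\cK$ is discrete, and its points are determined by their effect on $\pi_{2j-1}$. Hence the map above factors uniquely through $\Sigma^j\mathcal{P}$, where $\mathcal{P}$ is the cofiber of $\Sigma^{j-1}S\to\tau_{\leqslant j-1}\cK_{A^\op}$. The top homotopy sheaf of $\mathcal{P}$ is uniquely divisible and lies in degree $2k+1$. Therefore $\pi_0\Gamma(E,\mathcal{P})=P_k(A)$, and we conclude as before. In both cases, bilinearity and naturality follow from the uniqueness of the factorizations.
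\end{proof}

The next argument is a pointed variant of the obstruction theory in~\cite{antieau}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix a prime $p$ invertible in $F$, let $n$ be the $p$-part of the period, and put $k=\lfloor(j-1)/2\rfloor$. Let $c_b$ be the exponent of the finite $p$-group $H_b(K(\Z/n,2),\Z)$, and put
$$m=\prod_{i=1}^k\prod_{b=2}^{2i}c_b.$$
For $k=1$, we have $m=n$. By Lemmas~\ref{lem:glue} and~\ref{lem:product}, it suffices to find $\varepsilon\in P_k(A)$ whose restriction to every splitting field is $m$ times the class of a simple module. We may assume that $A$ is $p$-primary, since a factor $A'$ of degree $d'$ prime to $p$ is accounted for by multiplying with $[A'^{\,\op}]/d'$.

Consider the pointed \'etale sheaf of spaces $B=K(\mu_n,2)$ over $F$. The group $B\mu_n$ acts on vector bundles by tensoring with line bundles, and this defines a sheaf of spectra $\cK^{\mathrm{univ}}$ over $B$. Its pullback along the base point is $\cK$. Its pullback along a suitable section, whose class in $H^2(F,\mu_n)$ is $\pm[A]$, is $\cK_{A^\op}$.

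The obstruction to extending $1\in\pi_0\Gamma(F,\tau_{\leqslant2k}\cK)$ to a section of $\tau_{\leqslant2k}\cK^{\mathrm{univ}}$ over $B$ lies in $\pi_{-1}$ of the spectrum of sections that vanish at the base point. This group has a finite filtration by subquotients of
$$H^a\bigl(F,\widetilde H^b(K(\mu_n(F^s),2),\pi_t\cK)\bigr),\qquad a+b=t+1,\quad0\leqslant t\leqslant2k.$$
These groups vanish for even $t$. For $t=2i-1$, the coefficients are divisible, so the groups vanish unless $2\leqslant b\leqslant2i$, in which case they are killed by $c_b$. Hence the constant section $m$ extends over $B$. We let $\varepsilon$ be the pullback of an extension. Over a splitting field $E$, the section of $B$ defined by $A$ is homotopic to the base point, because $H^2(E,\mu_n)$ embeds in $\Br(E)$. So $\varepsilon$ restricts to $m$.
\end{proof}

\section{The \'etale index}\label{sec:index}

In this section, $E$ contains $\mu_{p^\infty}$, and we determine the ranks of the elements of $P_k(A)$.

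We say that a homotopy class of sections of a truncation of $\cT$ has \emph{filtration at least $w$} if it lifts to the $2w$-connective cover. Multiplication by $\beta$ is an equivalence $\Sigma^2\cT\simeq\tau_{\geqslant2}\cT$. Multiplication by $\{a\}\in K_1(E)$ maps $\Sigma\tau_{\geqslant2w}\cT$ to $\tau_{\geqslant2w+1}\cT=\tau_{\geqslant2w+2}\cT$. So both operations raise filtration by one. Every homotopy class of sections is killed by some $p^r$, and every element of $H^a(E)$ is a sum of symbols modulo $p^r$. We conclude:
\begin{equation}\label{eq:raise}
\text{an element of weight $w$ in $K_*(E,\Zp)$ raises filtration by at least $w$.}
\end{equation}

\begin{lemma}\label{lem:degenerate}
The descent spectral sequence of every truncation of $\cT$ degenerates. The kernel of $K_i(E,\QZ)\to\pi_i\Gamma(E,\tau_{\leqslant2k}\cT)$ is the sum of the summands of weight greater than $k$.
\end{lemma}

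\begin{proof}
The determinant shows that $\{a\}$ is represented, up to sign, by its Kummer class in $H^1(E,\pi_2(\cK/p^r))=H^1(E,\mu_{p^r})$. The descent spectral sequence of $\cK/p^r$ is multiplicative for $p^r>2$. Hence $\{a_1,\dots,a_c\}\beta^b\otimes p^{-r}$ has filtration at least $w=b+c$, and it is represented by the corresponding Galois symbol in $H^c(E,\QZ(w))$, up to sign. By the norm residue theorem, the summand $H^c(E)\beta^b\otimes\QZ$ maps isomorphically onto this group.

Thus $H^c(E,\QZ(w))$ consists of permanent cycles if $c\leqslant w$. Multiplication by a power of $\beta$ shows that the same is true for all $c$ and $w$. Both assertions follow.
\end{proof}

Let $(u,u')$ be a Bott pair of length $s$ for $A$. Over $E^s$, the class $u$ becomes $\varphi_0\beta^s$, where $\varphi_0$ is a unit. So multiplication by $u$ is an equivalence
\begin{equation}\label{eq:untwist}
\Sigma^{2s}\tau_{\leqslant2k}\cT_{A^\op}\simeq\tau_{[2s,\,2s+2k]}\cT.
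\end{equation}

\begin{proposition}\label{prop:rank}
The image of the rank map $P_k(A)\to\Z_{(p)}$ is generated by $e_k(A,p)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:cofiber}, a rational number $m$ is a rank if and only if $(m/d)[A^\op]$ maps to zero in $\pi_0\Gamma(E,\tau_{\leqslant2k}\cT_{A^\op})$. We have $u\cdot[A^\op]=N_{A/E}(u)=d\ch(u)$. So by~\eqref{eq:untwist}, the condition says that the class of $m\ch(u)$ in $K_{2s}(E,\QZ)$ maps to zero in $\pi_{2s}\Gamma(E,\tau_{\leqslant2s+2k}\cT)$. The term $\varphi_i\beta^{s-i}$ has weight $s+i$. By Lemma~\ref{lem:degenerate}, the condition therefore holds if and only if $m\varphi_0,\dots,m\varphi_k$ are integral. We now apply Proposition~\ref{prop:pairs}.
\end{proof}

If $E$ has finite cohomological dimension and $k$ is large, then $P_k(A)$ is the $p$-localization of the twisted \'etale $K_0$-group of~\cite{antieau}. Since $e_k(A,p)=e_k(A^\op,p)$, this identifies the stable value of $e_k(A,p)$ with the $p$-part of the \'etale index of $A$.

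\section{Weights and the integral reduced norm}\label{sec:weights}

In this section, we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We write $C$ for the algebraic closure of the prime field, and $p$ continues to denote a prime that is invertible in $C$.

\begin{lemma}\label{lem:weights}
If $C\subset E$ and $j\geqslant1$, then the image of $K_j(E)\to K_j(E,\Zp)$ lies in $H^j(E)$. Consequently,
$$K_j(E)\otimes\QZ=H^j(E)\otimes\QZ,\qquad T_pK_{j-1}(E)=K_j(E,\Zp)/H^j(E).$$
\end{lemma}

\begin{proof}
A class $x\in K_j(E)$ comes from a subring $R\subset E$ that is smooth over a finite extension $C_0$ of the prime field. Put $U=\Spec(R\otimes_{C_0}C)$ and
$$M=\lim_r\pi_j\Gamma\bigl(U,\tau_{\leqslant2j-2}(\cK/p^r)\bigr),$$
where $\cK$ is now formed on the \'etale site of $U$. By rigidity~\cite{gabber,suslinlocal}, the sheaf $\cK/p^r$ has homotopy $\mu_{p^r}^{\otimes w}$ in degree $2w\geqslant0$ and none in odd degrees. Hence $M$ is a finitely generated $\Zp$-module with an action of $\Gal(C/C_0)$. It has a finite stable filtration by subquotients of the groups $H^a(U,\Zp(w))$, where $a=2w-j$ and $w\leqslant j-1$.

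By Deligne~\cite[\S3.3]{deligne}, a Frobenius element acts on $H^a(U,\Q_p(w))$ with weights at most $2a-2w=2(w-j)<0$. In characteristic zero, we use the Frobenius at a sufficiently general prime of $C_0$. So the Galois invariants of $M$ are torsion. The image of $x$ is invariant, and therefore it dies in the torsion-free group $T_p\pi_j\Gamma(E,\tau_{\leqslant2j-2}\cT)$. By Lemma~\ref{lem:degenerate}, the components of $x$ of weight at most $j-1$ vanish.

This proves the first assertion, and the first formula follows from it. It also shows that the image of $\Ext(\QZ,K_j(E))$ in $K_j(E,\Zp)$ is contained in $H^j(E)$. This image contains $\Ext(\QZ,K^M_j(E))=H^j(E)$, so the second formula follows from~\eqref{eq:bousfield}.
\end{proof}

\begin{proposition}\label{prop:canonical}
If $C\subset E$, then the product $\varepsilon\cdot x$ of Lemma~\ref{lem:product} depends only on $x$ and the rank of $\varepsilon$.
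\end{proposition}

\begin{proof}
Let $\varepsilon$ have rank zero. By~\eqref{eq:cofiber}, it is the boundary of a class in $\pi_1\Gamma(E,\tau_{\leqslant2k}\cT_{A^\op})$. By Lemma~\ref{lem:degenerate} and~\eqref{eq:untwist}, this class lifts to some $\theta\in\pi_1\Gamma(E,\tau_{\leqslant2j}\cT_{A^\op})$. Up to sign, $\varepsilon\cdot x$ is the boundary of
$$x\theta\in\pi_{j+1}\Gamma(E,\tau_{\leqslant2j}\cT),$$
so it suffices to show that $x\theta=0$.

Choose a Bott pair $(u,u')$ of length $s$. Multiplication by $\beta^{2s}$ maps the displayed group isomorphically to $\pi_{4s+j+1}\Gamma(E,\tau_{\leqslant4s+2j}\cT)$, and
$$\beta^{2s}\cdot x\theta=(u'x)(u\theta).$$
The class $u\theta$ has degree $2s+1$, and hence filtration at least $s+1$. Lemma~\ref{lem:weights}, applied to $N_{A/E}(x)$, shows that $\ch(x)$ has weight $j$. All components of $\ch(u')$ have weight at least $s$. So all components of $u'x=\ch(u')\ch(x)\in K_{2s+j}(E,\Zp)$ have weight at least $s+j$. By~\eqref{eq:raise}, the product $(u'x)(u\theta)$ has filtration at least $2s+j+1$. It therefore vanishes in the truncation $\tau_{\leqslant4s+2j}\cT$.
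\end{proof}

\begin{lemma}\label{lem:constants}
Let $E$ have positive characteristic, and put $E'=EC$ and $G=\Gal(E'/E)$. Then $K_j(E)_{(p)}\to K_j(E')_{(p)}^G$ is an isomorphism for all $j\geqslant1$.
\end{lemma}

\begin{proof}
The extension $E'/E$ satisfies the hypotheses of Lemma~\ref{lem:descent}. For $L=E$ and $L=E'$, consider the exact sequence
$$0\to K_{j+1}(L)\otimes\QZ\to K_{j+1}(L,\QZ)\to K_j(L)[p^\infty]\to0.$$
For $L=E'$, the left-hand term is $H^{j+1}(E')\otimes\QZ$ by Lemma~\ref{lem:weights}. It has a $G$-stable complement, so the sequence remains exact on invariants. By Lemma~\ref{lem:descent}, the invariants of the middle term are $K_{j+1}(E,\QZ)$, and those of the left-hand term are $K^M_{j+1}(E)\otimes\QZ$. Hence $K_j(E)[p^\infty]=K_j(E')[p^\infty]^G$.

The quotient of $K_j(L)_{(p)}$ by its torsion is the kernel of $K_j(L)\otimes\Q\to K_j(L,\QZ)$. Both terms satisfy descent along $E'/E$, and hence so does the kernel. The lemma follows from these two statements by a diagram chase.
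\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first prove the upper bound, for any $j\geqslant1$. Put $k=\lfloor(j-1)/2\rfloor$ and $m=e_k(A_{F'})$, which divides $d$. Fix a prime $p$ invertible in $F$, and let $E/F$ be an extension that contains $C$. By Propositions~\ref{prop:pairs} and~\ref{prop:rank}, there is an element $\varepsilon\in P_k(A_E)$ of rank $m$. We define
$$\nu_E^p(x)=\varepsilon\cdot x\in K_j(E)_{(p)}.$$
By Proposition~\ref{prop:canonical}, this is independent of $\varepsilon$. Therefore it is natural for all $F$-embeddings of fields containing $C$. If $A_E$ is split, then we may take $\varepsilon$ to be $m$ times the class of a simple module, so $\nu^p_E$ is $m$ times the Morita map. Since $(d/m)\varepsilon$ and $[A_E^\op]$ both have rank $d$, we also have $(d/m)\nu_E^p=N_{A_E/E}$.

In characteristic zero, every extension of $F$ contains $C$. In positive characteristic, $\nu^p_{EC}$ is Galois equivariant for every $E/F$. By Lemma~\ref{lem:constants}, it induces a natural map $\nu_E^p$ with the same two properties. Lemma~\ref{lem:glue} now gives a reduced norm $\nu$ of multiplier $m$ such that
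\begin{equation}\label{eq:divide}
(d/m)\cdot\nu_E=N_{A_E/E}.
\end{equation}

For the lower bounds, let $\nu$ be any reduced norm in degree $j$, let $m$ be its multiplier, and let $E\supset F'$. By Lemma~\ref{lem:bounded}, we have $d\cdot T_p(\nu_E)=m\cdot T_p(N_{A_E/E})$ as maps
$$T_pK_j(A_E)\to T_pK_j(E)=K_{j+1}(E,\Zp)/H^{j+1}(E),$$
where the identification is that of Lemma~\ref{lem:weights}. We evaluate this identity on the image of $y\in K_{j+1}(A_E,\Zp)$. It shows that the coefficient of $\beta^b$ in $m\ch(y)$ is integral for all $b\geqslant1$. We now apply Lemma~\ref{lem:lower} in degree $j+1$, with $h=1$, at each prime $p$ dividing $n$. It shows that $n$ divides $m$ if $j\geqslant3$, and that $e(A_{F'})$ divides $m$ if $j\geqslant2s+1$. In the latter range, $e(A_{F'})$ is also the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By~\eqref{eq:divide}, the norm is divisible by $d/e(A)$. Conversely, suppose that it is divisible by $r$, and let $p$ be a prime dividing $r$. Choose a Bott pair $(u,u')$ of length at most $s$, and multiply $u$ by a positive power of $\beta$ to obtain a class $y\in K_{j+1}(A,\Zp)$. The image of $N_{A/F}(y)=d\ch(y)$ in
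$$T_pK_j(F)=K_{j+1}(F,\Zp)/H^{j+1}(F)$$
is divisible by $r$. Hence $(d/r)\varphi_i$ is integral for every $i\geqslant0$. By Proposition~\ref{prop:pairs}, we have $d/r\in e(A)\Zp$. This holds for every $p\mid r$, so $r$ divides $d/e(A)$.
\end{proof}

\begin{example}\label{ex:generic}
Let $n_s\mid\dots\mid n_1$ be invertible in $C$, and consider
$$A=(x_1,y_1)_{n_1}\otimes\dots\otimes(x_s,y_s)_{n_s}$$
over $F=C(x_1,y_1,\dots,x_s,y_s)$. Put $n=n_1$. Then $(x_r,y_r)_{n_r}$ is equivalent to $(x_r^{n/n_r},y_r)_n$. Iterated residues show that the products of distinct symbols $\{x_r,y_r\}$ form a basis of a direct summand of $K^M_*(F)$. Hence $e_k(A)=n_1\cdots n_k$ for $k\leqslant s$. After we adjoin $n$th roots of $x_{k+1},\dots,x_s$, the algebra becomes the product of the first $k$ symbols, and the equality in Theorem~\ref{thm:A} applies in degrees $j\geqslant2k+1$. The denominator of this algebra divides that of $A$. Therefore, for all $j\geqslant1$,
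$$\delta_j(A)=n_1\cdots n_k,\qquad k=\min\{s,\lfloor(j-1)/2\rfloor\}.$$
In particular, the exponent $\lfloor(j-1)/2\rfloor$ of the period cannot be lowered in any degree.
\end{example}

\end{document}
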